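# Exact statistics of fragmentation and quench dynamics of localized Bose–Einstein condensates in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the repulsion in a localized condensate is suddenly switched off, its time correlator has been reported to become chaotic above a critical interaction strength. We solve this quench rigorously in large boxes. For $N$ random Gaussian spikes of any fixed strength, the couplings at which new fragments and new independent frequencies appear form a Poisson process with mean spacing $g_*=2\pi^2/(3D\ln^2N)$, where $D$ is the mean spike distance. The fragment masses are distributed like the pieces of a randomly broken stick. The time-averaged survival probability equals the scaled inverse participation ratio, and its mean is a Debye function of $g/g_*$. At any fixed $g>0$ the rescaled correlator converges to $1/(1+\tau^2)$. For many fragments the power spectrum becomes proportional to $(3+3|\omega|+\omega^2)e^{-|\omega|}$, although the Lyapunov exponent is zero. In a deep quasiperiodic lattice the number of fragments grows instead as $g^{1/3}$.

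## I. Introduction

Anderson localization [1] of condensates has been observed in speckle potentials [2] and in bichromatic lattices [3]. Repulsion opposes it by spreading the atoms over several localized states. Lugan *et al.* [4] described this regime by filling the lowest single-particle levels up to a common chemical potential.

Sarkar *et al.* [5] proposed a dynamical probe of this process. They prepared the ground state at coupling $g$, set $g$ to zero, and computed the overlap $c(t)$ with the initial state. As $g$ increased they found periodic, then quasiperiodic, then irregular signals. From an exponential power spectrum and a positive estimate of the Lyapunov exponent they inferred chaos above a critical $g_c$, which they identified with delocalization. Debnath *et al.* [6] recently found a similar progression in tilted lattices. Both studies are numerical.

The rigorous work closest to ours concerns equilibrium. Klopp and Metzger [7] showed that a sufficiently weak interaction leaves the single-particle ground state intact. Seiringer, Yngvason and Zagrebnov [8] found the leading Gross–Pitaevskii energy among Poisson point scatterers when the number of occupied intervals diverges. They also identified the scale $g\sim(\ln N)^{-2}$ at which this number is finite and the energy is random, a regime that their theorem excludes. A change in the type of condensation between weak and strong coupling was proved in Refs. [9,10]. Without interaction, the lowest levels were studied for point scatterers by Grenkova, Molchanov and Sudarev [11] and bounded for soft obstacles by Pechmann [12]. To our knowledge, neither the law of the ground state in the critical regime nor that of the quench signal has been determined.

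In this paper we determine both for the random potential of Ref. [5], uniformly from the critical scale up to $g$ of order one. The single threshold $g_c$ is replaced by an infinite sequence of thresholds with an explicit joint law. The link between delocalization and irregular dynamics becomes an identity, and the exponential spectrum is derived together with its decay rate. The interpretation as chaos does not survive.

Section II defines the model. Section III introduces the observables and proves a reduction to independent wells. Section IV treats the quasiperiodic lattice and then the random potential, which gives our main results, Theorems 2 and 3. Section V concludes.

## II. Model

Let $H=-\frac12\partial_x^2+V$ on $(-L,L)$ with Dirichlet conditions, with eigenvalues $E_1<E_2<\cdots$. The initial state $\phi$ is the nonnegative normalized minimizer of

$$\langle u,Hu\rangle+\frac g2\int |u|^4,\qquad g>0,$$

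and $E_{\rm GP}$ is the minimum. After the quench, $\psi(t)=e^{-iHt}\phi$.

We use the two potentials of Ref. [5]. The first is the bichromatic lattice of depth $s$,

$$V(x)=s\,[a_1\cos^2k_1x+a_2\cos^2k_2x],\qquad a_1,a_2>0. \tag{1}$$

Here $2L=N\pi/k_1$ with $N$ even, so the box holds $N$ primary wells. The second is

$$V(x)=V_0\sum_{j=1}^Nh(x-x_j),\qquad h(x)=\frac{e^{-x^2/\sigma^2}}{\sigma\sqrt\pi}, \tag{2}$$

where the $x_j$ are independent and uniform in the box and $2L=(N+1)D$. The positive parameters $V_0,\sigma,D$ are arbitrary and fixed.

Norms without a subscript are $L^2$ norms, and $A[u]$ is the quadratic form of $A$. The letters $C$ and $c_0$ denote positive constants that may change from line to line. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$.

## III. Approach to characterize the dynamics

### A. Time correlator and power spectrum

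If $p_n$ is the weight of $\phi$ on the $n$th eigenfunction, then

$$c(t)=|\langle\phi,\psi(t)\rangle|=\Big|\sum_np_ne^{-iE_nt}\Big|,\qquad \overline{c^2}=\sum_np_n^2 .$$

The bar denotes the infinite-time average. We measure time by $\tau=\Delta t$, with an energy unit $\Delta$ chosen below. Writing $c^2=\sum_\omega A_\omega e^{-i\omega\tau}$, we define its power spectrum as the measure $S=\sum_{\omega\ne0}|A_\omega|^2\delta_\omega$.

### B. Lyapunov exponent

The evolution after the quench is unitary, so distances between states are constant. In particular, for all $t''$,

$$|c(t+t'')-c(t'+t'')|\le\min_\chi\|\psi(t)-e^{i\chi}\psi(t')\| .$$

The Lyapunov exponent is therefore zero for every $g$ and $V$, and $c$ is almost periodic. These facts are classical [13]. The task is to find the actual law of the irregular signal.

### C. Reduction to independent wells

Given levels $0=\varepsilon_1\le\varepsilon_2\le\cdots$ and $\gamma>0$, define $m$, $q_j$ and $w_j$ by

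$$q_j=(m-\varepsilon_j)_+,\qquad \sum_jq_j=\gamma,\qquad w_j=q_j/\gamma . \tag{3}$$

Let $K$ be the number of positive $q_j$, and put

$$\mathcal C_\gamma(\tau)=\Big|\sum_jw_je^{-i\varepsilon_j\tau}\Big|=\Big|\sum_jw_je^{iq_j\tau}\Big| .$$

Equation (3) is the filling rule of Ref. [4]. The following lemma bounds its error, including the error in the dynamics.

**Lemma 1.** Let $\mathcal H=(H-E_*)/\Delta$, $I>0$ and $0<\eta\le1$. Suppose there are non-overlapping intervals $J_1,\dots,J_M$, normalized functions $0\le v_j\in H_0^1(J_j)$ and levels $0=\varepsilon_1\le\dots\le\varepsilon_M\le R$ such that:

1. $\mathcal H[v_j]\le\varepsilon_j+\eta$.
2. On $J_j$ with Neumann conditions, the first two eigenvalues of $\mathcal H$ are at least $\varepsilon_j-\eta$ and $\varepsilon_j+2R$.
3. On the rest of the box, with Neumann conditions at the cuts, $\mathcal H\ge R-\eta$.
4. $|I^{-1}\int v_j^4-1|\le\eta$, $\|v_j\|_\infty^2\le C_0I$ and $\|v_j\|_1^2\le C_0/I$.

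Set $\gamma=gI/\Delta$, assume $R\ge(1+C_0)m$, and define

$$f=\sum_j\sqrt{w_j}\,v_j,\qquad X=4\eta+2\eta m+\frac{C_0m^2}{R-m}.$$

Then the $j$th eigenvalue of $\mathcal H$ lies within $3\eta$ of $\varepsilon_j$ for $j\le M$, and

$$\|\phi^2-f^2\|^2\le\frac{2IX}{\gamma},\qquad \|\phi-f\|^8\le\frac{32C_0KX}{\gamma}, \tag{4}$$

$$\Big|\frac{E_{\rm GP}-E_*}{\Delta}-m+\frac\gamma2\sum_jw_j^2\Big|\le2X, \tag{5}$$

$$|c(\tau/\Delta)-\mathcal C_\gamma(\tau)|\le2\|\phi-f\|+\big[2|\tau|(7\eta+2\sqrt{\eta m})\big]^{1/2}. \tag{6}$$

*Proof. Operator bound.* Let $P_j$ project on $v_j$, and let $Q_j$ project on the Neumann ground state of $J_j$. Condition 2 gives $\mathcal H\ge\varepsilon_j-\eta+2R(1-Q_j)$ on $J_j$. Testing this on $v_j$ yields

$$\|P_j-Q_j\|^2=\|(1-Q_j)v_j\|^2\le\eta/R .$$

Hence $R(1-P_j)\le2R(1-Q_j)+2\eta$. Summing over the intervals and using condition 3,

$$\mathcal H\ge\mathcal H_0-3\eta,\qquad \mathcal H_0=\sum_j\varepsilon_jP_j+R\Big(1-\sum_jP_j\Big). \tag{7}$$

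On the span of the $v_j$ we also have $\mathcal H\le\mathcal H_0+\eta$, because the supports do not overlap. The eigenvalue statement follows by min–max.

*Ground state.* Put $U=\gamma f^2/I=\sum_jq_jv_j^2/I$, so that $U\le C_0m$. Write $\phi=\sum_j\alpha_jv_j+\phi_\perp$ with $\phi_\perp$ orthogonal to all $v_j$. Use $(a+b)^2\ge(1-\theta)a^2-b^2/\theta$ with $\theta=C_0m/(R-m)\le1$. This gives

$$\int U\phi^2\ge(1-\theta-\eta)\sum_jq_j\alpha_j^2-(R-m)\|\phi_\perp\|^2 .$$

Since $m\le\varepsilon_j+q_j$ and $q_j\le m$, Eq. (7) implies

$$(\mathcal H+U-m)[\phi]\ge-3\eta-(\theta+\eta)m .$$

Conditions 1 and 4 give $(\mathcal H+U-m)[f]\le\eta+\eta m$. For $F[u]=\mathcal H[u]+\frac{\gamma}{2I}\int u^4$ we have the identity

$$F[\phi]-F[f]=(\mathcal H+U-m)[\phi]-(\mathcal H+U-m)[f]+\frac\gamma{2I}\|\phi^2-f^2\|^2 .$$

The left side is nonpositive. This proves the first bound in Eq. (4), and also $F[f]-X\le F[\phi]\le F[f]$. By conditions 1, 2 and 4, $F[f]$ is within $X$ of $m-\frac\gamma2\sum w_j^2$, which proves Eq. (5).

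Next, $(f-\phi)^4\le(f^2-\phi^2)^2$ because both functions are nonnegative, and $\|f\|_{4/3}^4\le\|f\|_1^2\le C_0K/I$. The second bound in Eq. (4) now follows from

$$\|\phi-f\|^2=2\int f(f-\phi)\le2\|f\|_{4/3}\|f-\phi\|_4 .$$

*Dynamics.* The form $B=\mathcal H-\mathcal H_0+3\eta$ is nonnegative. Let $a=e^{-i\mathcal H\tau}f$ and $b=e^{-i\mathcal H_0\tau}f$. Then $B[b]\le4\eta$. Conservation of energy and $\mathcal H_0\ge0$ give $B[a]\le m+4\eta$. By the Cauchy–Schwarz inequality for $B$,

$$|\partial_\tau\langle f,e^{i\mathcal H\tau}e^{-i\mathcal H_0\tau}f\rangle|=|\langle a,(B-3\eta)b\rangle|\le7\eta+2\sqrt{\eta m}.$$

Thus $\|a-b\|^2\le2|\tau|(7\eta+2\sqrt{\eta m})$. Since $|\langle f,b\rangle|=\mathcal C_\gamma(\tau)$, Eq. (6) follows. ∎

## IV. Results

### A. Fragmentation in the quasiperiodic optical lattice

Assume that $\alpha=k_2/k_1$ is badly approximable, meaning $|n|\,{\rm dist}(n\alpha,\mathbb Z)\ge c_0$ for all integers $n\ne0$. An example is the wavelength ratio $\sqrt3/2$, close to the value $0.86$ used in Ref. [5].

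The primary wells are at $x_n=\pi(n+\frac12)/k_1$. Define $\theta_n\in[-\frac\pi2,\frac\pi2)$ by $\theta_n\equiv k_2x_n-\frac\pi2\pmod\pi$, and set

$$A=a_1k_1^2+a_2k_2^2,\qquad \kappa=\frac{a_1a_2k_1^2}{A},\qquad \Omega=\sqrt{2sA},\qquad y_n=\frac{N\theta_n}{\pi}.$$

**Theorem 1.** Let $s\to\infty$ with $Ns^{-1/4}\to\infty$ and $\ln N=o(\sqrt s)$. Put $\Delta=\pi^2\kappa s/N^2$ and $I=\sqrt{\Omega/2\pi}$, and take $g=\gamma\Delta/I$ with $\gamma$ fixed. Use the levels $y_n^2-\min_ky_k^2$ in Eq. (3). Then $\|\phi-f\|\to0$, where each $v_j$ occupies one well, and $c(\tau/\Delta)-\mathcal C_\gamma(\tau)\to0$ uniformly for bounded $\tau$. Moreover,

$$\#\{n:|y_n|\le y\}=2y+O(\sqrt y)\qquad(1\le y<N/2). \tag{8}$$

*Proof.* Consider the lattice $\{(n\sqrt y/N,\;N(n\alpha-p)/\sqrt y):n,p\in\mathbb Z\}$. It has unit covolume, and by the assumption on $\alpha$ its nonzero vectors have length bounded below. It therefore has a fundamental cell of bounded diameter. Equation (8) follows by counting its points in a $\sqrt y\times2\sqrt y$ rectangle. In particular, $\min y_n^2$, $m$ and $K$ stay bounded.

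Write $x=x_n-\beta\theta_n+z$ with $\beta=a_2k_2/A$. Then $V=sG(z,\theta_n)$, where

$$G(z,\theta)=a_1\sin^2k_1(z-\beta\theta)+a_2\sin^2[k_2(z-\beta\theta)+\theta].$$

The quadratic part of $G$ is $Az^2+\kappa\theta^2$, and $G(-z,-\theta)=G(z,\theta)$. Hence

$$G(z,\theta)=G(z,0)+\kappa\theta^2+\theta G_1(z)+O(\theta^2z^2+\theta^4),$$

with $G_1$ odd and $O(z^2)$.

Fix a small $z_0$ such that $G(z,0)\ge c_0z^2$ for $|z|\le z_0$, and a much smaller $\theta_0$. Give each well with $|\theta_n|\le\theta_0$ the window $|z|\le z_0$. Outside these windows $V\ge c_0s$.

Let $H_\theta$ be the Neumann operator on a window. We use the standard harmonic approximation and Agmon estimate [14] for $H_0$. Its first two eigenvalues are $e_0\sim\Omega/2$ and $e_1\sim3\Omega/2$. Its even ground state $u$ approaches the oscillator ground state and has mass $O(e^{-c_0\sqrt s})$ in $|z|\ge z_0/2$.

For a normalized function $au+u_\perp$ with $u_\perp\perp u$, the bound $e_1\ge2e_0$ gives $H_0[au+u_\perp]\ge e_0+\frac12H_0[u_\perp]$. Since $\int G_1u^2=0$ and $sz^2\le CH_0$, the term $s\theta G_1$ contributes at least

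$$-C|\theta|\big(\sqrt{e_0H_0[u_\perp]}+H_0[u_\perp]\big).$$

The remainder contributes at least $-C\theta^2(e_0+H_0[u_\perp]+s\theta^2)$. For small $\theta_0$ we obtain

$$H_\theta[au+u_\perp]\ge e_0+s\kappa\theta^2-C\theta^2(\sqrt s+s\theta^2)+\tfrac14H_0[u_\perp]. \tag{9}$$

Let $v$ be $u$ multiplied by an even cutoff and normalized. By parity,

$$H_\theta[v]\le e_0+s\kappa\theta^2+C\theta^2(\sqrt s+s\theta^2)+O(e^{-c_0\sqrt s}).$$

Fix $R$, set $E_*=e_0+\Delta\min y_n^2$, and take as the $J_j$ the windows with level at most $R$. Note that $s\kappa\theta_n^2=\Delta y_n^2$ and $e_1/\Delta\to\infty$. Conditions 1 and 2 therefore hold with $\eta\to0$. Condition 3 holds because the right side of Eq. (9) increases with $|\theta|$.

Finally, $\|v'\|\le Cs^{1/4}$ and $\|zv\|\le Cs^{-1/4}$. These give $\|v\|_\infty^2\le Cs^{1/4}$ and $\|v\|_1^2\le Cs^{-1/4}$, and $\int v^4\sim I$ by the harmonic approximation. This is condition 4. Apply Lemma 1 and then let $R\to\infty$. ∎

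#### 1. Quench dynamics in the lattice

By Eq. (8), the number of levels below $\varepsilon$ is $2\sqrt\varepsilon+O(1+\varepsilon^{1/4})$. Inserting this in Eq. (3) gives $\gamma\sim\frac43m^{3/2}$ and $K\sim2\sqrt m$. Thus, when $\gamma\to\infty$ after the limit of Theorem 1,

$$K\sim(6\gamma)^{1/3},\qquad \mathcal C_\gamma(u/m)\to\frac32\Big|\int_0^1(1-y^2)e^{-iuy^2}dy\Big| .$$

The coupling needed to fill $K$ wells grows as $K^3$, and all frequencies of $\mathcal C_\gamma^2$ lie in $[-m,m]$.

### B. Fragmentation in the random Gaussian potential

Set

$$\ell=D\ln N,\qquad \Delta=\frac{\pi^2D}{\ell^3},\qquad I=\frac3{2\ell},\qquad g_*=\frac\Delta I=\frac{2\pi^2}{3D\ln^2N}.$$

Let $\xi_1,\xi_2,\dots$ be independent exponential variables of mean one. In Eq. (3) use $\gamma=g/g_*$ and

$$\varepsilon_j=\sum_{i<j}\xi_i/i. \tag{10}$$

**Theorem 2.**

(a) The potentials (2) can be realized on one probability space with $(\xi_i)$ so that the following holds. There are normalized functions $v_j$ with non-overlapping supports, each concentrated on one gap between spikes. For any positive $\gamma_0$, $g_{\max}$ and $T$, the quantities

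$$\Big\|\phi-\sum_j\sqrt{w_j}\,v_j\Big\|,\qquad \frac{\int\phi^4}{I\sum_jw_j^2}-1,$$

$$\frac{E_{\rm GP}-E_1}{\Delta}-m+\frac\gamma2\sum_jw_j^2,\qquad \sup_{|\tau|\le T}|c(\tau/\Delta)-\mathcal C_\gamma(\tau)|$$

tend to zero in probability as $N\to\infty$, uniformly in $\gamma_0g_*\le g\le g_{\max}$.

(b) As a function of $\gamma$, $K-1$ is a Poisson process of rate one, with jumps at $\xi_1+\dots+\xi_k$. For each $\gamma$, the vector $(q_1,\dots,q_K)$ is distributed as the ordered lengths of the pieces into which such a process cuts $[0,\gamma]$.

Since $m=q_1$, this also gives the limit law of the energy. None of these laws depends on $V_0$ or $\sigma$.

*Proof.* We replace the barriers around each long gap by their scattering lengths. The resulting random shifts do not vanish, but they drop out of the law because the exponential distribution is memoryless. Throughout,

$$\rho=(\ln N)^{1/4},\qquad r=\sigma\sqrt{2\ln N},\qquad n=\lceil2r/D\rceil,\qquad e(\Lambda)=\frac{\pi^2}{2\Lambda^2}.$$

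Thus $r$ and $n$ are of order $\rho^2$, $\ell$ is of order $\rho^4$, and $\Delta$ is of order $\rho^{-12}$.

*Step 1: Simplifications.* The $N+1$ gaps can be written as $\zeta d_i$, where the $d_i$ are independent exponentials of mean $D$ and $\zeta=2L/\sum d_i$. W.h.p. $|\zeta-1|\le N^{-2/5}$ and no unit interval holds more than $\ln N$ spikes. Undoing the dilation then multiplies $H$ by $\zeta^2$ and changes the potential by $O(N^{-1/3})$ uniformly. Setting $h=0$ for $|x|\ge r$ changes the potential by at most $NV_0h(r)=O(1/N)$.

These changes are absorbed in an error $\eta=O(\rho^{-2})$ in Lemma 1. We may therefore check its conditions for independent gaps $d_i$ and truncated spikes.

*Step 2: A bound for every gap.* For a function $u$ on $[0,d]$ and $\alpha_\pm>0$,

$$\int u'^2+\frac{u(0)^2}{\alpha_-}+\frac{u(d)^2}{\alpha_+}\ge\frac{\pi^2}{(d+\alpha_-+\alpha_+)^2}\int u^2. \tag{11}$$

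To see this, extend $u$ linearly to zero over the lengths $\alpha_\pm$ and use the lowest Dirichlet eigenvalue of the enlarged interval. The second Dirichlet eigenvalue gives the same inequality with $4\pi^2$ on a subspace of codimension one.

Within distance $\sigma$ of a spike, $V\ge\nu:=V_0h(\sigma)$. On a strip of length $\sigma$, the integral $\int(u'^2+\nu u^2)$ is at least $u^2/a_0$ evaluated at either end, where $a_0^{-1}=\sqrt\nu\tanh(\sigma\sqrt\nu)$.

Put $b_0=\max(2a_0,\pi/\sqrt\nu)$ and $k=\pi/(d+b_0)$, so that $2V-k^2\ge\nu$ on the strips at the ends of a gap of length $d$. If the strips cover the gap, then $2H\ge k^2$ directly. Otherwise apply Eq. (11) between the strips, with $\alpha=0$ at a wall of the box. In both cases, with Neumann conditions at the spikes,

$$H\ge e(d+b_0)\quad\text{on a gap of length }d. \tag{12}$$

*Step 3: Long gaps and their scattering lengths.* Call a gap *long* if $d_i>\ell-3\rho D$, which has probability $e^{3\rho}/N$. Its *cell* consists of the gap and its $n$ neighbours on each side. Let $\mathcal G$ be the event that:

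- the cells do not overlap and do not reach the walls;
- each of these groups of $n$ neighbours has total length between $nD/2$ and $2nD$.

A union bound and Chernoff's inequality give

$$\mathbb P(\mathcal G^c)\le Ce^{3\rho}\big(e^{-n/6}+ne^{3\rho}/N\big)\to0 .$$

Let $\mathcal F$ record which gaps are long and the lengths of all other gaps. Then $\mathcal G$ is determined by $\mathcal F$. We work on $\mathcal G$.

Split a cell into a *core*, which is the long gap with a length $r$ removed at each end, and two *flanks*. On the core $V=0$. Parametrize a flank outward by $y\in[0,r']$. Its first spike is at $y=r$, and $2r\le r'\le6r$. The potential on the flank is determined by $\mathcal F$. With $Q[u]=\int_0^{r'}(u'^2+2Vu^2)$, define

$$\frac1a=\min_{u(0)=1,\;u(r')=0}Q[u],\qquad \frac1{a'}=\min_{u(0)=1}Q[u].$$

We claim that

$$0\le a'-a\le\frac1{2n\nu\sigma},\qquad r-O(\sqrt{\ln n})\le a\le r+a_0. \tag{13}$$

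Let $Y$ and $Z$ solve $u''=2Vu$, with $(u,u')$ at $r'$ equal to $(1,0)$ and $(0,-1)$ respectively. Then $a'=-Y(0)/Y'(0)$ and $a=-Z(0)/Z'(0)$. Their Wronskian gives $a'-a=1/[Y'(0)Z'(0)]$. By convexity, $-Z'(0)\ge1$ and $-Y'(0)\ge2\int V\ge2n\nu\sigma$. This proves the first claim.

For the upper bound on $a$, let $u(0)=1$ and $u_1=u(r-\sigma)$. Then

$$Q[u]\ge\frac{(1-u_1)^2}{r}+\frac{u_1^2}{a_0}\ge\frac1{r+a_0}.$$

For the lower bound, put $y_0=r-\sigma\sqrt{\ln(n+1)}$. For $y\le y_0$ we have $V(y)\le(n+1)V_0h(r-y)\le V_0h(y_0-y)$. The trial function $(1-y/y_0)_+$ gives $1/a\le1/y_0+V_0\sigma^2/(2y_0^2)$. Hence $a\ge y_0-V_0\sigma^2/2$, and Eq. (13) is proved.

Define the effective length of a long gap $d$, with flank values $a_\pm$, by

$$\Lambda=d+b,\qquad b=a_-+a_+-2r .$$

The shift $b$ is determined by $\mathcal F$, and $|b|=O(\sqrt{\ln n})=o(\rho)$.

*Step 4: Eigenvalues of a cell.* W.h.p. the largest gap is within $\rho D/2$ of $\ell$, so every $\Lambda$ equals $\ell+O(\rho)$.

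For the upper bound put $k=\pi/\Lambda$. On the core $[0,d-2r]$ take $u=\sin k(x+a_-)$. On each flank take $\sin(ka_\pm)$ times the minimizer defining $a_\pm$, which lies between 0 and 1. Integration by parts on the core gives

$$2H[u]-k^2\|u\|^2\le\sum_\pm\Big(\frac{\sin^2ka_\pm}{a_\pm}-k\sin ka_\pm\cos ka_\pm\Big)=O(k^4r^3).$$

Also $\|u\|^2=\Lambda/2+o(1)$ and $\int u^4=3\Lambda/8+o(1)$. Thus $v=u/\|u\|$ satisfies $H[v]\le e(\Lambda)+O(\Delta\rho^{-2})$. It also satisfies condition 4 with $C_0=2$ and $\eta=O(\rho^{-2})$.

For the lower bound, any function $u$ on a flank obeys

$$\int u^2\le2r'u(0)^2+r'^2\int u'^2\le Cr^2Q[u].$$

For every $k\le3\pi/\ell$, Eq. (13) then gives

$$Q[u]-k^2\int u^2\ge(1-Ck^2r^2)\frac{u(0)^2}{a'}\ge\frac{u(0)^2}{a+\eta_1},\qquad \eta_1=O(\rho^{-2}).$$

Apply Eq. (11) to the core. The first two Neumann eigenvalues of the cell are at least $e(\Lambda+2\eta_1)$ and $4e(\Lambda+2\eta_1)$.

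*Step 5: Law of the levels.* Keep the cells with $\Lambda>\Lambda_0:=\ell-2\rho D$, and order them as $\Lambda_1>\dots>\Lambda_M$.

Given $\mathcal F$, the excesses of the long gaps over $\ell-3\rho D$ are independent exponentials. The shifts $b$ are then constants with $|b|\le\rho D$. By memorylessness, given also which cells are kept, their unordered values $(\Lambda-\Lambda_0)/D$ are exactly independent exponentials of mean one. Rényi's representation of exponential order statistics [15] shows that

$$\xi_j=j(\Lambda_j-\Lambda_{j+1})/D,\qquad j<M,$$

are again independent exponentials of mean one. Complete this sequence with fresh independent variables, and use only fresh ones off $\mathcal G$. Its law does not depend on $N$, so one sequence can serve for all $N$. Equation (10) now reads $\varepsilon_j=(\Lambda_1-\Lambda_j)/D$ for $j\le M$.

Every gap longer than $\ell-\rho D$ is kept, so w.h.p. $M\ge e^\rho/2$. Put $E_*=e(\Lambda_1)$ and $R=(\Lambda_1-\Lambda_0)/D$, which lies in $[\rho,3\rho]$ w.h.p. For $\Lambda=\ell+O(\rho)$,

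$$\frac{e(\Lambda)-E_*}{\Delta}=\frac{\Lambda_1-\Lambda}{D}+O(\rho^{-2}).$$

Step 4 therefore gives conditions 1, 2 and 4 with $\eta=O(\rho^{-2})$. Here the second eigenvalue exceeds the first by an amount of order $\rho^4\gg R$ in units of $\Delta$. Condition 3 follows from Step 4 for the discarded cells and from Eq. (12) for all remaining gaps.

*Step 6: Proof of (b).* Level $k+1$ is occupied precisely when

$$\gamma>\sum_{j\le k}(\varepsilon_{k+1}-\varepsilon_j)=\xi_1+\dots+\xi_k .$$

Hence $K-1$ is a Poisson process. Its points cut $[0,\gamma]$ into pieces $z_j=\xi_j$ for $j<K$ and $z_K=K(m-\varepsilon_K)$. Given $K$, the vector $z$ is uniform on the simplex $\{z_j\ge0,\ \sum z_j=\gamma\}$.

We have $q_j=\sum_{i=j}^Kz_i/i$. This is a linear bijection from the simplex onto its ordered part $q_1\ge\dots\ge q_K\ge0$. So $q$ is uniform on that part, which is the law of the ordered pieces.

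*Step 7: Proof of (a).* We have $\gamma\le\gamma_{\max}=g_{\max}/g_*=O(\ln^2N)$. W.h.p. $K\le2\gamma_{\max}<M$, so only kept levels are filled. Since $m\le\varepsilon_{K+1}$ and $\mathbb E\,\varepsilon_{k+1}\le1+\ln k$, Markov's inequality gives $m\le(\ln\ln N)^2$ w.h.p. Consequently $X\to0$ and $\eta m\to0$ uniformly in $g$.

By (b), $\sup_{\gamma\ge\gamma_0}K/\gamma$ is almost surely finite. Lemma 1 now gives all four limits. For the second we use $\int f^4=(1+O(\eta))\,I\sum w_j^2$ and $\sum w_j^2\ge1/K$. ∎

#### 1. Quench dynamics in the random potential

Let $S_\gamma$ be the power spectrum of $\mathcal C_\gamma^2$. Random quantities below converge in probability, and measures converge weakly.

**Theorem 3.**

(a) Almost surely, $\mathcal C_\gamma^2$ has exactly $K-1$ rationally independent frequencies. This number is Poisson distributed with mean $\gamma$.

(b) Let $N\to\infty$ with $\gamma=g/g_*$ fixed. Then $S\to S_\gamma$, and

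$$\overline{c^2}-\frac{2\ell}{3}\int\phi^4\to0,\qquad \mathbb E\,\overline{c^2}\to\frac{2(\gamma-1+e^{-\gamma})}{\gamma^2}. \tag{14}$$

(c) Let $N\to\infty$ with $g>0$ fixed, or more generally with $g$ bounded and $g/g_*\to\infty$. Then, uniformly for bounded $\tau$,

$$c(\tau/\Delta)\to\frac1{1+\tau^2}. \tag{15}$$

(d) As $\gamma\to\infty$,

$$\gamma^2S_\gamma\to\tfrac14\,(3+3|\omega|+\omega^2)\,e^{-|\omega|}\,d\omega. \tag{16}$$

(e) As $\gamma\to\infty$, the distribution over time of $\frac\gamma2\mathcal C_\gamma^2$ becomes exponential with mean one, and

$$\frac\gamma2\,\overline{\mathcal C_\gamma(\tau)\,\mathcal C_\gamma(\tau+u)}\to\frac\pi4\,{}_2F_1\!\Big(-\tfrac12,-\tfrac12;1;\frac1{(1+u^2)^3}\Big). \tag{17}$$

*Proof.* (a) Any finite set of the levels $\varepsilon_2,\varepsilon_3,\dots$ has a joint density, so they are almost surely rationally independent. The frequencies of $\mathcal C_\gamma^2$ are the differences $\varepsilon_i-\varepsilon_j$ with $i,j\le K$. All have positive amplitude, and they include $\varepsilon_2,\dots,\varepsilon_K$.

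(b) It suffices to argue along almost surely convergent subsequences. The proof of Eq. (6) shows that

$$\langle\phi,e^{-i\mathcal H\tau}\phi\rangle\to\sum_jw_je^{-i\varepsilon_j\tau}.$$

By Lévy's continuity theorem, the spectral measure of $\phi$ converges to $\sum w_j\delta_{\varepsilon_j}$. By Lemma 1, the $j$th eigenvalue of $\mathcal H$ converges to $\varepsilon_j$, and these limits are distinct. Hence $p_j\to w_j$ for each $j$. Both sequences sum to one, so the convergence holds in $\ell^1$.

The nonzero differences $\varepsilon_i-\varepsilon_j$ are also distinct. It follows that

$$\overline{c^2}\to\sum_jw_j^2,\qquad S\to S_\gamma=\gamma^{-4}\sum_{i\ne j}q_i^2q_j^2\,\delta_{q_i-q_j}.$$

Theorem 2(a) now gives the first limit in Eq. (14). By Theorem 2(b), $\mathbb E\sum w_j^2$ is the probability that two uniform points of $[0,\gamma]$ lie in the same piece. This equals

$$\gamma^{-2}\int_0^\gamma\!\!\int_0^\gamma e^{-|x-x'|}\,dx\,dx'=\frac{2(\gamma-1+e^{-\gamma})}{\gamma^2},$$

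and bounded convergence gives the second limit.

(c) The pieces are independent exponentials, except for the truncated last one. For continuous $\Phi$ of polynomial growth, the law of large numbers gives

$$\frac1\gamma\sum_{j\le K}\Phi(q_j)\to\int_0^\infty\Phi(q)e^{-q}dq\qquad(\gamma\to\infty). \tag{18}$$

For $\Phi=qe^{iq\tau}$ the limit is $(1-i\tau)^{-2}$. The convergence is locally uniform, because the Lipschitz constant $\gamma^{-1}\sum q_j^2$ tends to 2. The uniformity in $g$ of Theorem 2(a) transfers the limit to $c$.

(d) By Eq. (18), $\gamma^{-1}\sum q_j^2\delta_{q_j}\to q^2e^{-q}dq$, while the diagonal term $\gamma^{-2}\sum q_j^4$ vanishes. The limiting density of $\gamma^2S_\gamma$ is therefore

$$\int_0^\infty q^2(q+|\omega|)^2e^{-2q-|\omega|}dq=\tfrac14(3+3|\omega|+\omega^2)e^{-|\omega|}.$$

(e) By (a) and Weyl's equidistribution theorem, time averaging makes the relative phases independent and uniform. The pair $\sqrt{\gamma/2}\,(\mathcal C_\gamma(\tau),\mathcal C_\gamma(\tau+u))$ is then distributed as the pair of moduli of

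$$(2\gamma)^{-1/2}\sum_jq_je^{i\chi_j}\,(1,e^{iq_ju}),$$

with independent uniform phases $\chi_j$. Equation (18) verifies Lyapunov's fourth-moment condition for the central limit theorem and bounds the fourth moments. The limit is a pair of standard complex Gaussians with correlation $(1-iu)^{-3}$.

For such a pair with correlation $\varrho$, the mean product of the moduli is $\frac\pi4\,{}_2F_1(-\frac12,-\frac12;1;|\varrho|^2)$ [16]. This proves Eq. (17). ∎

The exponential distribution in (e) is familiar for Loschmidt echoes with many contributing levels [17]. Equation (17) extends the spectral result from $c^2$ to $c$, the observable of Ref. [5]. The first nonconstant term of its series is proportional to $(1+u^2)^{-3}$, whose Fourier transform has exactly the shape (16). That term carries the fraction $\pi/(16-4\pi)\approx0.91$ of the fluctuation power.

Theorem 3 accounts for the progression seen in Ref. [5]. The limiting signal is constant with probability $e^{-\gamma}$ and periodic with probability $\gamma e^{-\gamma}$. Each further threshold adds one independent frequency. The broadband exponential spectrum, often read as evidence of chaos [18], arises here from the exponential law of the fragment masses.

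The theorem also identifies an obstacle to the time-series analysis of Ref. [5], which used embedding dimension three. The signal lives on a torus of dimension $K-1$. For $K\ge4$, invariance of domain forbids a continuous injection of this torus into $\mathbb R^3$, so false neighbours are unavoidable. This may be the origin of the positive exponents reported there, but we have not proved that it is.

## V. Summary and Conclusion

For random Gaussian spikes we have obtained the limit laws of the condensate, of its energy and of the signal produced by switching off the interaction. They hold for every spike strength and width. Fragments appear at the points of a Poisson process with spacing $2\pi^2/(3D\ln^2N)$, so no positive fragmentation threshold survives in an infinite system. Equation (14) is an exact relation between spatial delocalization and loss of memory in time. Equations (15)–(17) describe the irregular regime without adjustable parameters and without chaos. The deep quasiperiodic lattice obeys different laws, with $K\propto g^{1/3}$ in place of $K\propto g$.

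These are limit theorems within Gross–Pitaevskii theory, and they have three restrictions.

- The error bounds for the random potential decay only logarithmically. For the 300 spikes of Ref. [5] our formula gives $g_*\approx1$, the order of the thresholds reported there. That sample is too small for the bounds to apply, and its thresholds still depend on $V_0$.
- Equations (16) and (17) take $N\to\infty$ before $\gamma\to\infty$, whereas Eq. (15) holds directly at fixed $g$.
- Theorem 1 requires a deep lattice. The case of fixed depth remains open.
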